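\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Unconditional structure of endpoint Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the endpoint Sobolev spaces in two or more variables are from having unconditional structure. On a periodic grid of side $N$, the local unconditional constant of $W^{m,1}$ has exact order $(\log N)^{2/3}$, and that of $W^{m,\infty}$ has exact order $\log N$. We deduce that the Sobolev space built on a rearrangement-invariant space $X$ is isomorphic to a Banach lattice if and only if the Boyd indices of $X$ are nontrivial. Examples involving Orlicz spaces, Lorentz--Zygmund spaces, total variation and transportation cost are included.
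\end{abstract}

\maketitle

\section{Introduction}
A classical consequence of the Marcinkiewicz multiplier theorem is that the Sobolev space $W^{m,p}(\T^n)$ is isomorphic to $L^p$ for $p\in(1,\infty)$. In particular, it has an unconditional basis, and the norm of a function can be read off from the absolute values of its coefficients. If $n\geq2$, this breaks down at both ends of the scale. Henkin (\cite{He}) proved that $C^m$ in several variables is not isomorphic to its one-dimensional counterpart. Kislyakov (\cite{Ki}) and Kwapie\'n and Pe\l czy\'nski (\cite{KP}) showed that it even lacks \emph{local unconditional structure}, a property shared by all complemented subspaces of Banach lattices (see \cite{Ts} for later developments). The other endpoint was settled much later by Pe\l czy\'nski and Wojciechowski, who proved that $W^{m,1}$ and $BV$ are not isomorphic to Banach lattices (\cite{PW1}) and have no local unconditional structure (\cite{PW2}).

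These theorems are qualitative. They leave open how fast unconditionality is lost as the resolution increases. The question is also natural in approximation theory, where wavelet coefficients are known to come close to describing $BV$ (\cite{CDDD}), and one may ask how close any system, redundant or not, can come.

In this paper we answer this question at both endpoints. Let $W^{m,p}_N$ be the Sobolev space on the periodic grid with $N^n$ points. Its \emph{local unconditional constant} $\chi(W^{m,p}_N)$ is the infimum of the numbers $K$ for which there is a finite expansion $v=\sum_iv_i^*(v)v_i$, valid for each $v$, such that
\begin{equation}\label{eq:uncond}
\Big\|\sum_i\pm v_i^*(v)v_i\Big\|\leq K\|v\|\quad\text{for each $v$ and each choice of signs}.
\end{equation}
We prove that, for $n\geq2$ and $m\geq1$,
\begin{equation}\label{eq:main}
\chi(W^{m,1}_N)\approx(\log N)^{2/3}\qquad\text{and}\qquad\chi(W^{m,\infty}_N)\approx\log N.
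\end{equation}
The upper bound $\log N$ is standard at both endpoints; it comes from recovering a function from its derivatives by a singular integral. For $p=\infty$, the method of Gordon and Lewis (\cite{GL}) used in \cite{Ki,KP} gives the lower bound $(\log N)^{1/2}$ when made quantitative. For $p=1$ that method gives no growth, because all subspaces of $L^1$ have the Gordon--Lewis property, and we know of no earlier lower bound with an explicit rate. A similar gap between $(\log N)^{1/2}$ and $\log N$, for the $L^1$-distortion of the dual of $W^{1,\infty}_N$, was left by Naor and Schechtman (\cite{NS}) and closed by Gartland and Ostrovskii (\cite{GO}, see also \cite{GORY}). That problem differs from ours, since a space with a $1$-unconditional basis may embed into $L^1$ very badly.

The main results are stated in Section~\ref{sec:main}. Besides \eqref{eq:main} (Theorems~\ref{thm:one} and~\ref{thm:infty}), we characterize the rearrangement-invariant spaces $X$ for which $W^mX$ is isomorphic to a Banach lattice (Theorem~\ref{thm:ri}). The proofs occupy Section~\ref{sec:proofs} and do not use the qualitative theorems quoted above. As in \cite{GL}, the lower bounds come from estimating a trace by absolutely summing seminorms, but here the seminorm is allowed to depend on the test function. For $p=\infty$ this leads to a weighted Sobolev inequality, which we prove on level sets. For $p=1$ the Radon transform reduces matters to a one-dimensional inequality. The upper bound for $p=1$ rests on the cancellation of even singular integrals along flat boundaries (cf.~\cite{MOV}). We capture it by a Bellman function along the heat flow (cf.~\cite{PV}), measuring the lack of flatness by the decay of an $L^1$ norm, as in \cite{Sto}.

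Background material is collected in Section~\ref{sec:prel}, and concrete examples are given in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prel}
All Banach spaces are real. For a finite-dimensional space $E$, we define $\chi(E)$ by \eqref{eq:uncond}. Equivalently, $\chi(E)$ is the infimum of $\|A\|\|B\|$ over all factorizations $\Id_E=BA$ through finite-dimensional spaces with a $1$-unconditional basis. Clearly $\chi(E^*)=\chi(E)\geq1$, and $\chi(E)\leq\|A\|\|B\|\chi(F)$ whenever $\Id_E=BA$ is a factorization through $F$.

A Banach space $Z$ has \emph{local unconditional structure} if there is a constant $C$ such that the inclusion of each finite-dimensional subspace into $Z$ factors through a finite-dimensional space with a $1$-unconditional basis with $\|A\|\|B\|\leq C$. In that case $\chi(E)\leq C\|A\|\|B\|$ for every factorization $\Id_E=BA$ through $Z$. Every Banach lattice has local unconditional structure (\cite[Chapter~17]{DJT}).

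We shall use a continuous form of \eqref{eq:uncond}. Suppose that $\Id_E=\sum_lB_lA_l$ is a finite sum, where $A_l\colon E\to C(\T^n)$ and $B_l\colon L^\infty(\T^n)\to E$ are bounded. Then
\begin{equation}\label{eq:continuous}
\chi(E)\leq\sup\Big\{\Big\|\sum_lB_l(\varepsilon_lA_lv)\Big\|\colon\|v\|\leq1,\ \|\varepsilon_l\|_{L^\infty}\leq1\Big\}.
\end{equation}
Indeed, replace $A_lv$ by its averages over the cells of a fine partition of $\T^n$. This gives a finite expansion of an operator close to $\Id_E$, and the remainder is a sum of $\dim E$ rank-one operators of small norm.

We write $\T^n=\R^n/\Z^n$ and $\T^n_N=(N^{-1}\Z/\Z)^n$, where $N\geq2$, and we equip $\T^n_N$ with the uniform probability measure. Let $\partial_{N,i}v=N(v(\cdot+e_i/N)-v)$. The space $W^{m,p}_N$ consists of all real functions on $\T_N^n$, with the norm
\[
\|v\|_{W^{m,p}_N}=\sum_{|\alpha|\leq m}\|\partial_N^\alpha v\|_{L^p(\T^n_N)}.
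\]

Let $\Omega$ be $\T^n$ or a nonempty bounded open subset of $\R^n$. \emph{Rearrangement-invariant spaces} $X$ over $\Omega$ are understood as in \cite{BS}; in particular, they have the Fatou property. We denote by $f^*$ the nonincreasing rearrangement, by $X'$ the associate space, and by $X(0,|\Omega|)$ the representation space. Let $h_X(s)$ be the norm on $X(0,|\Omega|)$ of the dilation $D_sf(t)=f(t/s)$, where $f$ is extended by zero. The \emph{Boyd indices} of $X$ are
\[
p_X=\lim_{s\to\infty}\frac{\log s}{\log h_X(s)}\qquad\text{and}\qquad q_X=\lim_{s\to0^+}\frac{\log s}{\log h_X(s)}.
\]
One has $1\leq p_X\leq q_X\leq\infty$. Moreover, $p_X=1$ if and only if $h_X(s)=s$ for each $s>1$, and $q_X=\infty$ if and only if $p_{X'}=1$ (\cite[Chapter~3, Section~5]{BS}). The space $W^mX(\Omega)$ consists of the functions whose weak derivatives of order at most $m$ belong to $X$, and its norm is $\sum_{|\alpha|\leq m}\|\partial^\alpha u\|_X$.

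We write $\nabla^mu$ for the tensor of all derivatives of order $m$, $\langle f,g\rangle=\int fg$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The heat semigroup on $\T^n$ is $P_t=e^{t\Delta}$; it satisfies $\|\nabla^kP_tf\|_p\lesssim t^{-k/2}\|f\|_p$. We fix a smooth even function $\omega\geq0$ on $\R$, supported in $\{\frac12\leq|\tau|\leq2\}$, such that $\sum_{j\in\Z}\omega(2^{-j}\tau)=1$ for $\tau\neq0$. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $m$, $n$ and fixed auxiliary functions.

\section{Main results}\label{sec:main}
Throughout this section $n\geq2$ and $m\geq1$. We begin with the endpoint $p=1$, where the standard upper bound turns out not to be sharp.

\begin{theorem}\label{thm:one}
There are positive constants $c$ and $C$, depending only on $m$ and $n$, such that
\[
c(\log N)^{2/3}\leq\chi(W^{m,1}_N)\leq C(\log N)^{2/3}\quad\text{for each $N\geq2$}.
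\]
\end{theorem}

The exponent arises as follows. Divide the $\log N$ scales into blocks of length $L$, and expand the part of a function belonging to a block in terms of the point values of its derivatives, smoothed at the finest scale of that block. For $m=1$, the indicator of a very small ball costs $L$ in a single block, while a flat jump costs $L^{1/2}$ in every block. The two costs balance when $L=(\log N)^{2/3}$. By Theorem~\ref{thm:one}, no other expansion does better.

At the other endpoint no such gain is possible.

\begin{theorem}\label{thm:infty}
There are positive constants $c$ and $C$, depending only on $m$ and $n$, such that
\[
c\log N\leq\chi(W^{m,\infty}_N)\leq C\log N\quad\text{for each $N\geq2$}.
\]
\end{theorem}

\begin{remark}
Both lower bounds apply, in particular, to the unconditional constant of every basis. The expansion giving the upper bound in Theorem~\ref{thm:one} is redundant, and we do not know whether that order can be attained by a basis.
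\end{remark}

The last theorem shows that, among rearrangement-invariant norms, these two endpoints account for every failure of unconditional structure.

\begin{theorem}\label{thm:ri}
Let $X$ be a rearrangement-invariant space over $\Omega=\T^n$. The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item $W^mX(\Omega)$ is isomorphic to $X$.
\item $W^mX(\Omega)$ is isomorphic to a Banach lattice.
\item $W^mX(\Omega)$ has local unconditional structure.
\item $1<p_X$ and $q_X<\infty$.
\end{enumerate}
Moreover, \textup{(iii)} implies \textup{(iv)} for every nonempty bounded open set $\Omega\subseteq\R^n$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}
We first pass between the grid, the torus and the cube $Q=(-3,3)^n$; the second passage is a standard one (cf.~\cite[Lemma~2.1]{Ph}). Fix $\eta_0\in C_c^\infty((-1,1)^n)$ whose integer translates sum to $1$, and $\eta_1\in C_c^\infty((-2,2)^n)$ equal to $1$ on $(-1,1)^n$. Let $\Pi u$ be the Taylor polynomial of $u$ of degree $m-1$, averaged with a smooth weight supported in a closed ball contained in $Q\setminus[-2,2]^n$. Its coefficients are integrals of $u$ against smooth functions supported in that ball. Sobolev's integral representation (\cite[Section~1.1.10]{Ma}) gives
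\begin{equation}\label{eq:representation}
|\partial^\beta(u-\Pi u)(x)|\lesssim\int_Q|x-y|^{1-n}|\nabla^mu(y)|\dd y\quad\text{for a.e.\ $x\in Q$ and $|\beta|<m$}.
\end{equation}
Let $\cR u$ be the periodization of $\eta_0(u-\Pi u)$. Then $\cR(\eta_1f)=f$ for each periodic $f$.

\begin{proposition}\label{prop:grid}
There are linear operators $U\colon L^1(\T^n)\to\R^{\T^n_N}$ and $V\colon\R^{\T^n_N}\to C^\infty(\T^n)$ with $UV=\Id$ and with the following properties, where $p\in\{1,\infty\}$.
\begin{enumerate}[\upshape(i)]
\item They are bounded between $W^{m,p}(\T^n)$ and $W^{m,p}_N$, uniformly in $N$. Moreover,
\[
\|U\partial^\alpha f\|_{W^{m,p}_N}\lesssim N^{2m}\|f\|_p\quad\text{for $|\alpha|=m$},\qquad\|VUf-f\|_\infty\lesssim N^{-1}\|f\|_{C^1}.
\]
\item The operators $\cE=\eta_1V$ and $\cD=U\cR$ satisfy $\cD\cE=\Id$. Each functional $u\mapsto\cD u(z)$ is given by a function from $C_c^\infty(Q)$ and annihilates the polynomials of degree less than $m$. Furthermore,
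\begin{align*}
\|\cD u\|_{W^{m,1}_N}&\lesssim\int_Q|\nabla^mu|,\\
\|\cD u\|_{W^{m,\infty}_N}&\lesssim\sup\Big\{\int_Qk|\nabla^mu|\colon0\leq k\leq N^n,\ \int_Qk\leq1\Big\}.
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
For $\varpi\in C_c^\infty(\R^n)$, set $k_\varpi(x)=\sum_{\nu\in\Z^n}\varpi(\nu/N)e^{2\pi i\nu\cdot x}$ and
\[
U_\varpi f(z)=(k_\varpi*f)(z),\qquad V_\varpi v=N^{-n}\sum_{z\in\T^n_N}v(z)k_\varpi(\cdot-z).
\]
By Poisson summation, $|k_\varpi|\lesssim k_0$, where $k_0=N^n(1+N\dist(\cdot,\Z^n))^{-n-1}$. Hence both operators are uniformly bounded in the $L^p$ norms. Choose a real even $\varpi\in C_c^\infty((-1,1)^n)$, equal to $1$ on $[-\frac14,\frac14]^n$, with $\sum_{l\in\Z^n}\varpi(\cdot+l)^2=1$, and put $U=U_\varpi$, $V=V_\varpi$. Comparing Fourier coefficients, we see that $UV=\Id$ and that $VU$ fixes the trigonometric polynomials of degree at most $N/4$. Jackson's theorem gives the estimate of $VUf-f$. The function $b_\alpha(\xi)=\prod_l\big((e^{2\pi i\xi_l}-1)/(2\pi i\xi_l)\big)^{\alpha_l}$ is smooth and has no zeros in $(-1,1)^n$, and
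\[
\partial_N^\alpha U=U_{\varpi b_\alpha}\partial^\alpha,\qquad\partial^\alpha V=V_{\varpi/b_\alpha}\partial_N^\alpha,\qquad U\partial^\alpha=N^{|\alpha|}U_{(2\pi i\xi)^\alpha\varpi}.
\]
This proves (i). By \eqref{eq:representation}, for $|\alpha|\leq m$ we have $|\partial^\alpha_N\cD u(z)|\lesssim\int_Qk_z|\nabla^mu|$, where
\[
k_z(y)=k_0(z-y)+\int_Qk_0(z-x)|x-y|^{1-n}\dd x.
\]
Since $k_z\lesssim N^n$, $\int_Qk_z\lesssim1$ and $N^{-n}\sum_zk_z\lesssim1$, the estimates in (ii) follow. Its other assertions are clear from the definitions.
\end{proof}

The next proposition is the heart of the upper bound in Theorem~\ref{thm:one}. Note that the inner integral can be as large as $L$.

\begin{proposition}\label{prop:heat}
Let $f\in C^\infty(\T^n)$, $\|g\|_\infty\leq1$, $|\gamma|=2m$, $0<\tau<\sigma$, and $L=\log(\sigma/\tau)\geq1$. Then
\[
\int_{\T^n}|\nabla P_\tau f|\,\Big|\int_\tau^\sigma r^{m-1}\partial^\gamma P_rg\dd r\Big|\lesssim\sqrt L\,\|\nabla f\|_1+L\big(\|\nabla P_\tau f\|_1-\|\nabla P_\sigma f\|_1\big).
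\]
\end{proposition}
\begin{proof}
Double integrals are taken over $(\tau,\sigma)\times\T^n$. For $\varepsilon>0$, set
\[
F=(\nabla P_tf,\varepsilon)\in\R^{n+1},\qquad\varrho=|F|,\qquad\nu=F/\varrho,\qquad\Lambda=\|\nabla f\|_1+\varepsilon.
\]
With the convention $\partial_{n+1}=0$, we have $\partial_iF_l=\partial_lF_i$ for $1\leq i,l\leq n+1$. Also $\int\varrho\leq\Lambda$ and $\int|\nabla F|\lesssim t^{-1/2}\Lambda$. If $\Theta$ is smooth and positively $1$-homogeneous on $\R^{n+1}\setminus\{0\}$, then $\Theta''(F)F=0$, and so
\begin{equation}\label{eq:Theta}
(\partial_t-\Delta)\Theta(F)=-\varrho\sum_i\Theta''(\nu)[\partial_i\nu,\partial_i\nu].
\end{equation}
In particular, $(\partial_t-\Delta)\varrho=-\varrho|\nabla\nu|^2$. Using also the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:delta}
\delta:=\iint\varrho|\nabla\nu|^2=\int\varrho(\tau)-\int\varrho(\sigma)\leq\Lambda,\qquad\iint t^{-1/2}\varrho|\nabla\nu|\leq\sqrt L\,\Lambda.
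\end{equation}

Put $Y=\int_t^\sigma r^{m-1}P_rg\dd r$, $H=\partial^\gamma Y$, $Z=\Delta^mY$ and $h=(\partial_t+\Delta)Y$. Then
\[
|H|\lesssim L,\qquad|\partial_tH|\lesssim t^{-1},\qquad|\nabla H|+|\nabla Z|+|\nabla^{2m-1}h|\lesssim t^{-1/2},\qquad|Z|\lesssim1.
\]
The last bound follows from $\Delta^mP_r=\partial_r^mP_r$ by integrating by parts in $r$. The functions $\Psi=(L+H^2)^{1/2}$ and $w=H/\Psi$ therefore satisfy
\begin{equation}\label{eq:w}
\Psi\lesssim L,\qquad|w|\leq1,\qquad|\nabla w|\lesssim(Lt)^{-1/2},\qquad|\partial_tw|\lesssim L^{-1/2}t^{-1}.
\end{equation}
By convexity, $\Delta\Psi\geq w\Delta H$. Integrating $\partial_t(\varrho\Psi)$ and using $H(\sigma)=0$, we get
\begin{equation}\label{eq:bellman}
\int\varrho(\tau)|H(\tau)|\leq\sqrt L\,\Lambda+O(L\delta)-\iint\varrho w\,\partial^\gamma h.
\end{equation}
It remains to show that the last integral is $O(\sqrt L\Lambda)$ and to let $\varepsilon\to0$. We write $\equiv$ for equality up to such an error.

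Let $p$ be a fixed polynomial, and let $z$ be a smooth function with $|z|\lesssim t^{-1/2}$. The symmetry of $\partial_iF_l$ gives
\[
\int\Phi\,(F_l\partial_iz-F_i\partial_lz)=\int z\,(F_i\partial_l\Phi-F_l\partial_i\Phi).
\]
Take $\Phi=wp(\nu)\nu_l$ and sum over $l$. By \eqref{eq:delta} and \eqref{eq:w},
\[
\iint\varrho wp(\nu)\,\partial_iz\equiv\iint\varrho wp(\nu)\,\nu_i\sum_l\nu_l\partial_lz\quad\text{for $1\leq i\leq n+1$}.
\]
Apply this $2m$ times, with derivatives of $h$ of order $2m-1$ in place of $z$. For each multi-index $\beta$ in $n+1$ variables with $|\beta|=2m$, we obtain
\[
\iint\varrho wp(\nu)\,\partial^\beta h\equiv\iint\varrho wp(\nu)\,\nu^\beta\,\nabla^{2m}h[\nu,\dots,\nu].
\]
We use this once for $\partial^\gamma$ with $p=1$, and once for the terms of $\Delta^m=(\partial_1^2+\dots+\partial_{n+1}^2)^m$ with $p(\nu)=\nu^\gamma$. Since $|\nu|=1$, it follows that
\[
\iint\varrho w\,\partial^\gamma h\equiv\iint\varrho w\,\nu^\gamma\Delta^mh=\iint\Theta w\,(\partial_t+\Delta)Z,\quad\text{where $\Theta=\varrho\nu^\gamma$}.
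\]
After integration by parts, the last integral becomes
\[
\Big[\int\Theta wZ\Big]_{t=\tau}^{t=\sigma}-\iint wZ\,(\partial_t-\Delta)\Theta-\iint\Theta Z\,\partial_tw+\iint\nabla w\cdot(Z\nabla\Theta-\Theta\nabla Z).
\]
The first two terms are $O(\Lambda)$ by \eqref{eq:Theta} and \eqref{eq:delta}. The other two are $O(\sqrt L\Lambda)$ by \eqref{eq:w} and $|\nabla\Theta|\lesssim|\nabla F|$.
\end{proof}

We turn to the lower bounds. Up to the end of the proof of Proposition~\ref{prop:traceone} we assume that $n=2$. We call a finite family of pairs $(\psi_i,\phi_i)$ of functions from $C_c^\infty(Q)$ \emph{$(p,K)$-unconditional} if each $\psi_i$ annihilates the polynomials of degree less than $m$ and
\begin{equation}\label{eq:family}
\Big\|\nabla^m\sum_i\pm\langle u,\psi_i\rangle\phi_i\Big\|_p\leq K\|\nabla^mu\|_{L^p(Q)}
\end{equation}
for each $u\in C^\infty(\R^2)$ and each choice of signs. For a positive integer $J$, we define a kernel $A$ by
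\[
\widehat A(\xi)=|\xi|^{-2}\sum_{j=1}^J\omega(2^{-j}|\xi|).
\]
If the family comes from an expansion of the identity, the trace $\sum_i\langle A*\phi_i,\psi_i\rangle$ will be of order $J$. Our task is to bound it in terms of $K$.

\begin{proposition}\label{prop:traceinfty}
Every $(\infty,K)$-unconditional family satisfies $\sum_i|\langle A*\phi_i,\psi_i\rangle|\lesssim K$.
\end{proposition}
\begin{proof}
Let $\mathcal A=\{\frac14<|y|<3\}$, and let $\zeta\in C_c^\infty(\mathcal A)$ be equal to $1$ on $\{\frac12\leq|y|\leq2\}$. For $\nu\in\Z^2$, $k\in\Z$ and $x\in\R^2$, set
\begin{gather*}
u_\nu(y)=(1+|\nu|)^{-m-5/4}\zeta(y)e^{i\nu\cdot y},\qquad u_{x,k,\nu}=2^{km}u_\nu(2^{-k}(\cdot-x)),\\
q_x(\psi)=\Big(\sum_{k,\nu}|\langle u_{x,k,\nu},\psi\rangle|^2\Big)^{1/2}.
\end{gather*}
Consider a finite sum $u=\sum_k\sum_\nu\varepsilon_k\varepsilon'_\nu u_{x,k,\nu}$ with independent random signs. The annuli $2^k\mathcal A$ have bounded overlap, so $\|\nabla^mu\|_\infty\lesssim\|\sum_\nu\varepsilon_\nu'u_\nu\|_{C^m}$. The expectation of this norm is $O(1)$, by the periodic Sobolev embedding $H^{m+1/8,17}\hookrightarrow C^m$ and Khintchine's inequality, because $\sum_\nu(1+|\nu|)^{-9/4}<\infty$. By \eqref{eq:family}, applied to the real and imaginary parts of $u$,
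\[
\sum_i|\langle u,\psi_i\rangle||\nabla^m\phi_i(x)|\lesssim K\|\nabla^mu\|_\infty.
\]
Taking expectations and using Khintchine's inequality for double sums, we obtain
\[
\sum_iq_x(\psi_i)|\nabla^m\phi_i(x)|\lesssim K\quad\text{for each $x$}.
\]
It therefore suffices to prove, for each pair $(\psi,\phi)$ of the family, that
\begin{equation}\label{eq:weighted}
|\langle A*\phi,\psi\rangle|\lesssim\int|\nabla^m\phi(x)|\,q_x(\psi)\dd x.
\end{equation}

Write $A*\phi=\sum_{|\alpha|=m-1}A_\alpha*\partial^\alpha\phi$, where $\widehat{A_\alpha}=\frac{(m-1)!}{\alpha!}(-i\xi)^\alpha|\xi|^{2-2m}\widehat A$. Summing over the dyadic pieces, we see that
\begin{equation}\label{eq:kernel}
|\widehat{A_\alpha}(\xi)|\lesssim|\xi|^{-m-1},\qquad|\nabla^lA_\alpha(y)|\lesssim|y|^{m-1-l}\quad\text{for $m\leq l\leq m+2$}.
\end{equation}
By Sard's theorem, for almost every $t>0$ the boundaries of $\{\partial^\alpha\phi>t\}$ and $\{\partial^\alpha\phi<-t\}$ consist of finitely many disjoint smooth Jordan curves. The indicators of these sets are signed sums of the indicators of the interiors of the curves. By the coarea formula, \eqref{eq:weighted} follows once we show that
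\begin{equation}\label{eq:curve}
|\langle v,\psi\rangle|\lesssim\int_\Gamma q_x(\psi)\dd\mathcal H^1(x),\quad\text{where $v=A_\alpha*\one_D$},
\end{equation}
for every smooth Jordan curve $\Gamma$ with interior $D$. We shall use only \eqref{eq:kernel}. Since \eqref{eq:kernel} and \eqref{eq:curve} are preserved by dyadic rescaling, we may assume that $1\leq\operatorname{diam}\Gamma<2$.

Let $\ell\geq1$ be the length of $\Gamma$, and let $I$ be the integral in \eqref{eq:curve}. Choose $x\in\Gamma$ with $q_x(\psi)\leq I/\ell$. The part of $\Gamma$ outside $B(x,\frac14)$ has length at least $\frac14$, so it contains a point $x'$ with $q_{x'}(\psi)\leq4I$. Splitting a smooth function $f$ over the dyadic annuli around $x$ and expanding each rescaled piece into a Fourier series on $(-\pi,\pi)^2$, we get
\begin{equation}\label{eq:annuli}
|\langle f,\psi\rangle|\lesssim q_x(\psi)\|f\|_x,\quad\text{where }\|f\|_x=\sum_{k\in\Z}2^{-km}\big\|\omega(|\cdot|)f(x+2^k\cdot)\big\|_{H^{m+5/4}},
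\end{equation}
and likewise for $x'$.

By \eqref{eq:kernel}, $\nabla^mv$ is uniformly bounded and uniformly $\frac12$-H\"older, and $|\nabla^lv(y)|\lesssim|y-x|^{m-1-l}$ for $m\leq l\leq m+2$ and $|y-x|\geq4$. Write $v=v_0+v_1+v_2$. Here $v_0$ is the Taylor polynomial of $v$ at $x$ of degree $m-1$, and $v_2$ is the homogeneous Taylor term of degree $m$, multiplied by a translate of a fixed cutoff that equals $1$ near $x$ and is supported in $B(x,\frac18)$. Then $\langle v_0,\psi\rangle=0$, $\|v_2\|_{x'}\lesssim1$, and
\[
|v_1(y)|\lesssim\min\{|y-x|^{m+1/2},|y-x|^{m-1/2}\}.
\]
Let $[\,\cdot\,]_G$ be the Gagliardo seminorm of $H^{1/4}(G)$, and put $g_k=2^{-km}v_1(x+2^k\cdot)$. The $k$th term of $\|v_1\|_x$ is at most a constant times $\|g_k\|_{L^\infty(\mathcal A)}+[\nabla^{m+1}g_k]_{\mathcal A}$. The first summand is $O(2^{-|k|/2})$. For $k\geq4$, the second is $O(2^{-k})$, by the bound on $\nabla^{m+2}v$. For $k<4$, scaling and \eqref{eq:kernel} give
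\[
[\nabla^{m+1}g_k]_{\mathcal A}\leq2^{k/4}[\nabla^{m+1}v_1]_{\R^2}\lesssim2^{k/4}\big(1+[\one_D]_{\R^2}\big)\lesssim2^{k/4}\ell^{1/2},
\]
because $\|\one_D(\cdot+h)-\one_D\|_2^2\lesssim\min\{\ell|h|,1\}$. Hence $\|v_1\|_x\lesssim\ell^{1/2}$, and \eqref{eq:annuli} yields
$|\langle v,\psi\rangle|\lesssim\ell^{1/2}q_x(\psi)+q_{x'}(\psi)\lesssim I$.
\end{proof}

The case $p=1$ needs some notation. For a seminorm $q$ on $C_c^\infty(\R^2)$, let $\pi(q)$ be the least constant such that
\[
\sum_iq(\phi_i)\leq\pi(q)\max_\pm\Big\|\nabla^m\sum_i\pm\phi_i\Big\|_1
\]
for all finite families $(\phi_i)$. The functional $\pi$ is monotone, and it is subadditive with respect to sums and integrals. Khintchine's inequality shows that, for tensor fields $G_l$,
\begin{equation}\label{eq:khintchine}
q(\phi)=\Big(\sum_l\Big|\int G_l\cdot\nabla^m\phi\Big|^2\Big)^{1/2}\quad\text{satisfies}\quad\pi(q)\lesssim\Big\|\sum_l|G_l|\Big\|_\infty.
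\end{equation}

We equip $S^1$ with the uniform probability measure $\mathrm d\theta$. Given $\theta\in S^1$, we use the coordinates $y=y_1\theta+y_2\theta^\perp$ and the corresponding derivatives $\partial_1,\partial_2$. Let $\kappa$ be the even Schwartz function on $\R$ with $\widehat\kappa(\tau)=\omega(\tau)/|\tau|$. For $\phi\in C_c^\infty(\R^2)$, $j\in\Z$, $s\in\R$ and a measurable $I\subseteq\R$, set
\[
t_j(I)=t_j(I;\theta,s)=\int_{\{y_2\in I\}}\kappa(2^j(y_1-s))\,\partial_1^m\phi(y)\dd y,\qquad t_j=t_j(\R).
\]
Let $\cI_k$ be the family of dyadic intervals of length $2^k$. For $B\subseteq\{1,\dots,J\}$ and integers $r\geq0$, put
\[
t_B=\sum_{j\in B}t_j,\qquad S_{B,r}=\Big(\sum_{j\in B}\sum_{I\in\cI_{r-j}}t_j(I)^2\Big)^{1/2},\qquad S_B=\sum_{r\geq0}2^{-r/32}S_{B,r},
\]
and $S=S_{\{1,\dots,J\}}$. Error terms will be controlled by $E(\theta)=\sum_{j=1}^J\big(e_j+\sum_{r\geq0}2^{-r/32}e_{j,r}\big)$, where
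\[
e_j^2=\sum_{l\in\Z}t_j(\R;\theta,2^{-j}l)^2,\qquad e_{j,r}^2=\sum_{l\in\Z}\sum_{I\in\cI_{r-j}}t_j(I;\theta,2^{-j}l)^2.
\]
Finally, given $x\in\R^2$ and $\theta$, let $I_k$ be the concentric triple of the interval from $\cI_k$ that contains $x_2$. These intervals increase with $k$, and $I_k\supseteq(x_2-2^k,x_2+2^k)$. In the following proposition all expressions are regarded as seminorms in $\phi$.

\begin{proposition}\label{prop:summing}
Uniformly in $\theta$, $s$, $x$, $B$, $r$ and $J$, we have
\begin{gather}
\pi\big(E(\theta)\big)\lesssim J,\qquad\pi\big(S(\theta,s)\big)\lesssim1,\label{eq:piS}\\
\pi\Big(\int\Big|\sum_{j\in B}t_j(\R\setminus I_{r-j};\theta,x\cdot\theta)\Big|\dd\theta\Big)\lesssim2^{-r/2},\label{eq:pifar}\\
\pi\Big(\int|t_B(\theta,x\cdot\theta)|\dd\theta\Big)\lesssim1.\label{eq:piall}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{eq:khintchine}, $\pi(e_j)+\pi(e_{j,r})\lesssim1$, which gives the bound for $E$. Since $\kappa$ is an even Schwartz function,
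\begin{equation}\label{eq:kappa}
\sum_{j\in\Z}\big(|\kappa(2^jz)-\kappa(2^{j-1}z)|+|\kappa'(2^jz)|\big)\lesssim1\quad\text{for each $z\in\R$}.
\end{equation}
For a Lipschitz function $h$, two integrations by parts give
\begin{equation}\label{eq:swap}
\int\kappa(2^j(y_1-s))h'(y_2)\,\partial_1^m\phi\dd y=\int\kappa'(2^j(y_1-s))\,2^jh(y_2)\,\partial_2\partial_1^{m-1}\phi\dd y.
\end{equation}

Let $\Sigma_r$ be defined as $S_{B,r}$, but with the sum over all integers $j\leq J$. It is finite, since for $j\leq0$ only boundedly many $t_j(I)$ are nonzero and each is $O(2^j)$, with constants depending on $\phi$. Comparing $t_j(I)$ with $t_{j-1}(I)$ and using \eqref{eq:khintchine} and \eqref{eq:kappa}, we get
\[
\Sigma_r\leq\Sigma_{r-1}+q_r\quad\text{for $r\geq1$},\qquad\text{where }\pi(q_r)\lesssim1.
\]
If $I\in\cI_{-j}$ has dyadic parent $I'$, then $\one_I-\frac12\one_{I'}=h'$ with $|h|\leq2^{-j}\one_{I'}$. Each parent has two children, so \eqref{eq:swap}, \eqref{eq:khintchine} and \eqref{eq:kappa} give
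\[
\Sigma_0\leq2^{-1/2}\Sigma_1+q_0\leq2^{-1/2}\Sigma_0+q_0+q_1,\qquad\text{where }\pi(q_0)\lesssim1.
\]
Hence $\pi(\Sigma_r)\lesssim1+r$, and \eqref{eq:piS} follows.

Now let $s=x\cdot\theta$ and $R=2^r$, and put
\[
T_r(\theta)=\sum_{j\in B}t_j(I_{r+1-j}\setminus I_{r-j})=\int G_\theta\,\partial_1^m\phi.
\]
At a given point $y$, at most one $j$ contributes to the scalar function $G_\theta$, and this $j$ satisfies $2^j|y-x|\geq R$. Thus
\[
|G_\theta(y)|\lesssim\Big(1+R\,\frac{|(y-x)\cdot\theta|}{|y-x|}\Big)^{-2}.
\]
If $\theta_1,\dots,\theta_R$ are equally spaced on $S^1$, it follows that $\sum_l|G_{\theta_l}|\lesssim1$. By the Cauchy--Schwarz inequality and \eqref{eq:khintchine}, $\pi(R^{-1}\sum_l|T_r(\theta_l)|)\lesssim R^{-1/2}$. Averaging over rotations, we get $\pi(\int|T_r|\dd\theta)\lesssim2^{-r/2}$. Summing over the indices $r,r+1,\dots$ proves \eqref{eq:pifar}.

Lastly, $\one_{I_{-j}}-\one_{I_{1-j}\setminus I_{-j}}=h'$ with $|h|\lesssim2^{-j}$. By \eqref{eq:swap} and \eqref{eq:kappa}, the functional $\sum_{j\in B}t_j(I_{-j})-T_0(\theta)$ is given by a uniformly bounded tensor field. Together with the bounds for $r=0$, this proves \eqref{eq:piall}.
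\end{proof}

We also need cutoff functions on the line that descend from $1$ to $0$ slowly, over many scales. They are truncated logarithms of an $A_1$ weight, a familiar device in the theory of $BMO$ (cf.~\cite{CR}).

\begin{proposition}\label{prop:cutoff}
Let $F\subseteq\R$ be finite and nonempty. For $l\in\Z$ and an integer $w\geq1$, set
\[
\lambda(s)=2\log_2\sum_{z\in F}|s-z|^{-1/2},\qquad\zeta=\min\Big\{1,\frac{(\lambda-l-2w)_+}{w}\Big\}.
\]
Assume that $|\rho|\leq1$, that $\Lip\rho\leq2^l$, and that $f$ is a Schwartz function with spectrum in $\{2^{k-1}\leq|\tau|\leq2^{k+1}\}$. Then
\[
\Big|\int f\rho\zeta\Big|\lesssim\frac{\one_{(l+w,\,l+4w]}(k)}{w}\int|f||\rho|+(\#F)^32^{-w}\int|f|.
\]
\end{proposition}
\begin{proof}
With $d=\dist(\cdot,F)$, we have
\begin{equation}\label{eq:lambda}
1/d\leq2^\lambda\leq(\#F)^2/d\qquad\text{and}\qquad|\lambda'|\lesssim1/d.
\end{equation}
Hence $|\{\zeta\neq0\}|\lesssim(\#F)^32^{-l-2w}$ and $\Lip\zeta\lesssim2^{l+3w}$. A sum of translates of $|s|^{-1/2}$ is an $A_1$ weight with an absolute constant, so its logarithm has bounded $BMO$ norm (\cite[Chapter~V]{St}). Thus $\|\zeta\|_{BMO}\lesssim1/w$.

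Let $\varphi$ be an even Schwartz function with integral zero and with $\widehat\varphi=1$ on $[\frac12,2]$, and put $\varphi_k=2^k\varphi(2^k\cdot)$. Then $\int f\rho\zeta=\int f\cdot(\varphi_k*(\rho\zeta))$. If $k\leq l+w$, the bound on $|\{\zeta\neq0\}|$ gives $|\varphi_k*(\rho\zeta)|\lesssim(\#F)^32^{-w}$. If $k>l+4w$, the Lipschitz bounds give $|\varphi_k*(\rho\zeta)|\lesssim2^{-w}$. For the remaining $k$,
\[
|\varphi_k*(\rho\zeta)|\lesssim|\rho||\varphi_k*\zeta|+2^{l-k}\lesssim|\rho|\,\|\zeta\|_{BMO}+2^{-w}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:traceone}
Let $J=M^3$, where $M\geq2$ is a power of $2$. Every $(1,K)$-unconditional family satisfies $\sum_i|\langle A*\phi_i,\psi_i\rangle|\lesssim MK$.
\end{proposition}
\begin{proof}
We omit the index $i$ from objects built from a pair $(\psi,\phi)=(\psi_i,\phi_i)$; the symbol $\sum_i$ denotes summation over the family.

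\emph{Step 1: reduction to lines.} For $0\leq k\leq J+1$, define $a_k(\theta,\cdot)$ by its Fourier transform $(-i\tau)^{-m}\omega(2^{-k}\tau)\widehat\psi(\tau\theta)$, and let $a=\sum_ka_k$. The index $k$ always stays in this range. The Fourier transform of $t_j(\theta,\cdot)$ is $(i\tau)^m|\tau|^{-1}\omega(2^{-j}\tau)\widehat\phi(\tau\theta)$. Plancherel's theorem and polar coordinates give
\begin{equation}\label{eq:radon}
\langle A*\phi,\psi\rangle=\frac12\iint a\sum_{j=1}^Jt_j\dd s\dd\theta.
\end{equation}
By \eqref{eq:family}, for each smooth $u$ and each seminorm $q$,
\begin{equation}\label{eq:test}
\sum_i|\langle u,\psi\rangle|\,q(\phi)\leq K\pi(q)\|\nabla^mu\|_{L^1(Q)}.
\end{equation}

We use two kinds of test functions. First, $a(\theta,s)=\int g(s-y\cdot\theta)\psi(y)\dd y$, where $\widehat g=(-i\tau)^{-m}\sum_k\omega(2^{-k}\tau)$. The last sum is a difference of two dilates of a fixed function from $C_c^\infty(\R)$, so $\|g^{(m)}\|_1\lesssim1$. Apply \eqref{eq:test} with $u(y)=g(s-y\cdot\theta)$ and $q=S(\theta,s)$, and integrate. By \eqref{eq:piS},
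\begin{equation}\label{eq:planes}
\sum_i\iint|a|S\dd s\dd\theta\lesssim K.
\end{equation}
Second, let $\widehat{u_{k,\alpha}}=\frac{m!}{\alpha!}(i\xi)^\alpha|\xi|^{-2m}\omega(2^{-k}|\xi|)$ for $|\alpha|=m$, in fixed coordinates. Then $\|\nabla^mu_{k,\alpha}\|_1\lesssim1$, and $a_k(\theta,s)$ is the integral of $\sum_\alpha\theta^\alpha u_{k,\alpha}*\psi$ over the line $\{x\cdot\theta=s\}$. Suppose that a function $h(\theta,s)\geq0$ is given for each pair, and that
\begin{equation}\label{eq:controlled}
\int h(\theta,x\cdot\theta)\dd\theta\leq q_x(\phi)\quad\text{for each $x\in\R^2$},
\end{equation}
where the seminorms $q_x$ do not depend on $i$ and $\pi(q_x)\leq c$. Fubini's theorem and \eqref{eq:test} with $u=u_{k,\alpha}(x-\cdot)$ give, for each $k$,
\begin{equation}\label{eq:bumps}
\sum_i\iint|a_k|h\dd s\dd\theta\leq\sum_\alpha\int_{\R^2}\sum_i|(u_{k,\alpha}*\psi)(x)|\,q_x(\phi)\dd x\lesssim cK.
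\end{equation}

\emph{Step 2: decomposition of $\sum_jt_j$.} Put $L=M^2$. A \emph{block} is a set $B=\{l-w+1,\dots,l\}\subseteq\{1,\dots,J\}$, where $w\in[M,L]$ is a power of $2$ dividing $l$. We write $w_B=w$ and $l_B=l$. A block with $w>M$ is the union of its two halves $B'$ and $B''$. Set
\[
H_B=\sqrt3\,(wL)^{1/4}S_B\quad\text{if $w<L$},\qquad H_B=0\quad\text{if $w=L$}.
\]
We define functions $y_B$, $\sigma_B$ and $\rho_B$ of $(\theta,s)$ by induction on $w$. Let $y_B=t_B$ if $w=M$, and $y_B=\sigma_{B'}+\sigma_{B''}$ if $w>M$. Then put
\[
\sigma_B=\max\{-H_B,\min\{y_B,H_B\}\},\qquad\rho_B=y_B-\sigma_B.
\]
Since $\sigma_B=0$ for $w=L$, the sum over all blocks telescopes:
\begin{equation}\label{eq:telescope}
\sum_{j=1}^Jt_j=\sum_B\rho_B.
\end{equation}
Both $|\sigma_B|$ and $|\rho_B|$ are at most $|y_B|$. Hence
\begin{equation}\label{eq:rho}
|\rho_B|\leq\sum_{j\in B}|t_j|,\qquad\text{and}\qquad|\rho_B|\leq H_{B'}+H_{B''}\lesssim(wL)^{1/4}S\quad\text{if $w>M$}.
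\end{equation}

Let $d_B=(|t_B|-H_B)_+$. Truncation is $1$-Lipschitz, so $|t_B-\sigma_B|\leq d_B+|t_B-y_B|$. By induction, $|t_B-\sigma_B|\leq\sum_{C\subseteq B}d_C$, the sum being taken over blocks. Consequently $|\rho_B|\leq2\sum_{C\subseteq B}d_C$.

Suppose that $w<L$, and put $r=8\log_2(L/w)$. For every point $x$ on the line $\{x\cdot\theta=s\}$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_{j\in B}t_j(I_{r-j})\Big|\leq\sqrt{3w}\,S_{B,r}\leq\sqrt{3w}\,2^{r/32}S_B=H_B.
\]
Thus $d_B\leq|\sum_{j\in B}t_j(\R\setminus I_{r-j})|$. By \eqref{eq:pifar}, the function $h=d_B$ satisfies \eqref{eq:controlled} with $c\lesssim(w/L)^4$. For $w=L$ the same is true by \eqref{eq:piall}. A block of length $w$ contains $w/w'$ blocks of length $w'$, so $h=|\rho_B|$ also satisfies \eqref{eq:controlled} with $c\lesssim(w/L)^4$. By \eqref{eq:bumps} and \eqref{eq:piS}, for each $k$ and each block $B$,
\begin{equation}\label{eq:excess}
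\sum_i\iint|a_k||\rho_B|\dd s\dd\theta\lesssim\Big(\frac{w_B}L\Big)^4K,\qquad\sum_i\iint|a_k|E\dd s\dd\theta\lesssim JK.
\end{equation}

\emph{Step 3: a one-dimensional inequality.} Fix a pair and a direction $\theta$. We claim that, with all integrals taken in $s$,
\begin{equation}\label{eq:oned}
\begin{split}
\Big|\int a\sum_{j=1}^Jt_j\Big|\lesssim{}&M\int|a|S+\sum_{w_B>M}\frac1{w_B}\sum_{l_B+w_B<k\leq l_B+4w_B}\int|a_k||\rho_B|\\
&+\sum_{w_B=M}\sum_k\int|a_k||\rho_B|+\frac{ME}{J^2}\sum_k\int|a_k|.
\end{split}
\end{equation}
Each function $f=t_j(I;\theta,\cdot)$ has spectrum in $[-2^{j+1},2^{j+1}]$. The Sobolev inequality on intervals, Bernstein's inequality and the sampling theorem give
\[
\sum_{I'\in\cI_{-j}}\sup_{I'}\big(f^2+4^{-j}(f')^2\big)\lesssim2^j\|f\|_2^2=\sum_{l\in\Z}f(2^{-j}l)^2.
\]
It follows that $\sum_j|t_j|\lesssim E$, so we may assume that $E>0$. It also follows that $t_B$ and $S_B$ have Lipschitz constants $O(2^{l_B}E)$. Since $\Lip\sigma_B\leq\max\{\Lip y_B,\Lip H_B\}$, induction gives $\Lip\sigma_B\lesssim w_B2^{l_B}E$. Hence
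\begin{equation}\label{eq:lip}
|\rho_B|\lesssim E,\qquad\Lip\rho_B\lesssim J2^{l_B}E.
\end{equation}
Moreover, $\{|t_j|>J^{-3}E\}$ meets $O(J^6)$ intervals from $\cI_{-j}$. There is thus a nonempty set $F$ with $\#F\lesssim J^7$ such that
\begin{equation}\label{eq:sparse}
|t_j(s)|\leq J^{-3}E\quad\text{whenever $1\leq j\leq J$ and $\dist(s,F)>2^{-j}$}.
\end{equation}
Let $\lambda$ and $\zeta_B$ be the functions from Proposition~\ref{prop:cutoff} for this $F$ and for $l=l_B$, $w=w_B$.

We insert \eqref{eq:telescope} into the left-hand side of \eqref{eq:oned}. The blocks of length $M$ give the third term. For the other blocks, we write $\rho_B=\rho_B\zeta_B+\rho_B(1-\zeta_B)$. By \eqref{eq:lip}, Proposition~\ref{prop:cutoff} applies to $f=a_k$ and to a constant multiple of $\rho_B/(JE)$. The functions $\rho_B\zeta_B$ therefore give the second term, with a total error $O(J^{23}2^{-M}E\sum_k\int|a_k|)$. As $J=M^3$, this error is absorbed by the fourth term.

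To treat $\rho_B(1-\zeta_B)$, fix $s$ and a length $w>M$. If $\lambda(s)\geq l_B+3w$, then $\zeta_B(s)=1$. If $\lambda(s)\leq l_B-w$, then $\dist(s,F)>2^{-j}$ for each $j\in B$ by \eqref{eq:lambda}, and so $|\rho_B(s)|\leq wJ^{-3}E$ by \eqref{eq:rho} and \eqref{eq:sparse}. At most four blocks of length $w$ satisfy neither condition. By \eqref{eq:rho},
\[
\sum_{w_B=w}|\rho_B|(1-\zeta_B)\lesssim(wL)^{1/4}S+J^{-2}E.
\]
Summing over the $\log_2M$ values of $w$ gives $O(MS+MJ^{-2}E)$. This proves \eqref{eq:oned}.

\emph{Step 4: summation.} Integrate \eqref{eq:oned} in $\theta$ and sum over $i$. There are $J/w$ blocks of length $w$, so \eqref{eq:radon}, \eqref{eq:planes} and \eqref{eq:excess} yield
\[
\sum_i|\langle A*\phi_i,\psi_i\rangle|\lesssim K\Big(M+\sum_w\frac Jw\Big(\frac wL\Big)^4+\frac{J^2}M\Big(\frac ML\Big)^4+M\Big)\lesssim MK.\qedhere
\]
\end{proof}

We can now prove the theorems.

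\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:infty}]
We begin with the lower bounds. Averaging over the last $n-2$ variables is a projection of norm one, so we may assume that $n=2$. We may also assume that $N$ is large. Let $M$ be the largest power of $2$ for which $J=M^3$ satisfies $2^J\leq N$; then $J\approx\log N$.

Suppose that an expansion $\Id=\sum_iv_i^*\otimes v_i$ of $W^{m,p}_N$ satisfies \eqref{eq:uncond}. Define $\phi_i=\cE v_i$ and $\langle u,\psi_i\rangle=v_i^*(\cD u)$. By Proposition~\ref{prop:grid}, this family is $(p,CK)$-unconditional. With $A_x=A(\cdot-x)$, we have
\[
\sum_i\langle A*\phi_i,\psi_i\rangle=\int(\cE\cD A_x)(x)\dd x=\int\eta_1(x)\,(VU\cR A_x)(x)\dd x.
\]
Now $A=\sum_{j=1}^JA_0(2^j\cdot)$, where $A_0$ is a fixed Schwartz function with $A_0(0)>0$. Hence $\|A\|_{C^1}\lesssim2^J\leq N$, $\|A\|_1\lesssim1$, and $|A(y)|\lesssim1$ for $|y|\geq1$. The first bound lets us drop $VU$ with an error $O(1)$. The other two give $(\cR A_x)(x)=\eta_0(x)A(0)+O(1)$. Since $\int\eta_0\eta_1=1$,
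\[
\sum_i\langle A*\phi_i,\psi_i\rangle=JA_0(0)+O(1).
\]
Thus $K\gtrsim J$ for $p=\infty$ by Proposition~\ref{prop:traceinfty}, and $K\gtrsim J/M=J^{2/3}$ for $p=1$ by Proposition~\ref{prop:traceone}.

For the upper bounds, let $n\geq2$ be arbitrary, and put $M=\lceil(2\log N)^{1/3}\rceil$, $L=M^2$ and $\tau_b=e^{-bL}$ for $0\leq b\leq M$. Note that $\tau_M\leq N^{-2}$. For $v\in W^{m,p}_N$ and $u=Vv$, the Fourier expansion of $u$ shows that
\[
v=Uu=\int_{\T^n}u+\sum_{|\alpha|=m}\frac{(-1)^mm}{\alpha!}\int_0^\infty t^{m-1}U\partial^\alpha P_t\,\partial^\alpha u\dd t.
\]
We split the integral at the points $2\tau_b$ and apply \eqref{eq:continuous}. The mean contributes $O(1)$. The parts over $(0,2\tau_M)$ and $(2,\infty)$ are operators applied to $\partial^\alpha u$, and they are uniformly bounded from $L^p$ to $W^{m,p}_N$. This follows from Proposition~\ref{prop:grid}(i) for the former, and from the exponential decay of $\partial^\alpha P_t$ for the latter. They too contribute $O(1)$. The remaining parts are $UT_{b,\alpha}(\partial^\alpha P_{\tau_b}u)$, where $1\leq b\leq M$ and
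\[
T_{b,\alpha}=\int_{\tau_b}^{2\tau_{b-1}-\tau_b}(r+\tau_b)^{m-1}\partial^\alpha P_r\dd r.
\]
Functions in the range of $T_{b,\alpha}$ have mean zero. By the Poincar\'e inequality, it suffices to estimate
\[
\Xi=\sum_{b=1}^M\big\|\partial^\beta T_{b,\alpha}(\varepsilon_b\,\partial^\alpha P_{\tau_b}u)\big\|_p\quad\text{for $|\beta|=m$ and $\|\varepsilon_b\|_\infty\leq1$}.
\]
The norm of $\partial^\beta T_{b,\alpha}$ on $L^\infty$ is $O(L)$. For $p=\infty$ this gives $\Xi\lesssim M^3\|\nabla^mu\|_\infty$, as required.

Let $p=1$. The operator $\partial^\beta T_{b,\alpha}$ is symmetric, and for $\|g\|_\infty\leq1$ we have
\[
\partial^\beta T_{b,\alpha}g=\int_{\tau_b}^{\tau_{b-1}}r^{m-1}\partial^{\alpha+\beta}P_rg\dd r+O(1)
\]
uniformly on $\T^n$. Choose a derivative $f$ of $u$ of order $m-1$ such that $\partial^\alpha u$ is a component of $\nabla f$. Duality and Proposition~\ref{prop:heat} give
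\[
\Xi\lesssim\sum_{b=1}^M\Big(\sqrt L\,\|\nabla f\|_1+L\big(\|\nabla P_{\tau_b}f\|_1-\|\nabla P_{\tau_{b-1}}f\|_1\big)\Big)\leq2M^2\|\nabla f\|_1.
\]
Since $M^2\approx(\log N)^{2/3}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iv). The operators $R_\alpha=\partial^\alpha(1-\Delta)^{-m/2}$, $|\alpha|\leq m$, are bounded on $L^p(\T^n)$ for each $p\in(1,\infty)$, and hence on $X$ by Boyd's theorem (\cite[Chapter~3, Theorem~5.16]{BS}). Since $(1-\Delta)^{m/2}$ is a linear combination of the operators $R_\alpha\partial^\alpha$, it maps $W^mX(\T^n)$ isomorphically onto $X$. Thus (i) holds.

Now let $\Omega$ be the torus or a bounded open set, and assume that (iv) fails. We shall factor the identity of $W^{m,1}_N$ or of $W^{m,\infty}_N$ through $W^mX(\Omega)$ with norms independent of $N$. By Theorems~\ref{thm:one} and~\ref{thm:infty}, this rules out (iii). The construction adapts the classical way of finding $\ell_1^k$ or $\ell_\infty^k$ in a space with a trivial Boyd index (\cite[Section~2.b]{LT}).

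Consider finitely many disjoint cubes $Q_l=x_l+r_lQ\subseteq\Omega$ with $r_l\leq1$. For a step function $a=\sum_la_l\one_{Q_l}$ and a function $f$ on $Q$, let $a\otimes f$ be equal to $a_lf((\cdot-x_l)/r_l)$ on $Q_l$ and to zero elsewhere. Put $s=N^n$. We claim that, if $p_X=1$, there are such cubes and nonnegative step functions $a$ and $b$ with
\begin{equation}\label{eq:step}
\int ab=1,\qquad\|b\|_{X'}\leq2,\qquad\|a\otimes f\|_X\leq2\quad\text{whenever $|f|\leq s$ and $\int_Q|f|\leq|Q|$}.
\end{equation}
Indeed, since $h_X(s)=s$, there is a nonincreasing $a_0\in X(0,|\Omega|)$, $a_0\geq0$, with $s\|D_{1/s}a_0\|<2\|a_0\|$. Fill all of $\Omega$ but a set of small measure with cubes of a small common volume $\delta$, and put $a_l=a_0(l\delta)$ for $l=1,2,\dots$. Then $a^*\leq a_0$, and $a^*\to a_0$ almost everywhere as the filling is refined. By the Fatou property and a normalization, we can arrange that $\|a\|_X=1$ and $s\|D_{1/s}a^*\|\leq2$. If $f$ is as in \eqref{eq:step} and $\Phi\geq0$ is convex with $\Phi(0)=0$, then $\Phi(a_l|f|)\leq\Phi(sa_l)|f|/s$. Therefore
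\[
\int_\Omega\Phi(|a\otimes f|)\leq\frac1s\int_\Omega\Phi(sa)=\int_0^{|\Omega|}\Phi(sD_{1/s}a^*),
\]
and $\|a\otimes f\|_X\leq2$ by the Hardy--Littlewood--P\'olya principle (\cite[Chapter~2, Theorem~4.6]{BS}). Finally, take $b\geq0$ with $\int ab=1$ and $\|b\|_{X'}\leq2$, and replace it by its averages over the cubes. This does not increase its norm (\cite[Chapter~2, Theorem~4.8]{BS}), and \eqref{eq:step} is proved. If instead $q_X=\infty$, we apply the claim to $X'$ and interchange the names of $a$ and $b$.

In either case, define
\[
\mathcal Jv=\sum_la_lr_l^m(\cE v)\Big(\frac{\cdot-x_l}{r_l}\Big),\qquad\mathcal Pu=\cD\tilde u,\quad\text{where }\tilde u=\sum_lb_l|Q_l|r_l^{-m}u(x_l+r_l\cdot).
\]
Then $\mathcal P\mathcal J=(\int ab)\,\cD\cE=\Id$. For $|\alpha|\leq m$ and each function $k\geq0$ on $Q$,
\[
|\partial^\alpha\mathcal Jv|\leq a\otimes|\partial^\alpha\cE v|,\qquad\frac1{|Q|}\int_Qk|\nabla^m\tilde u|\leq\|b\otimes k\|_{X'}\big\||\nabla^mu|\big\|_X.
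\]
Suppose that $p_X=1$. If $\|v\|_{W^{m,1}_N}\leq1$, then $\|v\|_{W^{m,\infty}_N}\leq s$, so $\|\partial^\alpha\cE v\|_1\lesssim1$ and $\|\partial^\alpha\cE v\|_\infty\lesssim s$. By \eqref{eq:step}, $\mathcal J\colon W^{m,1}_N\to W^mX(\Omega)$ is uniformly bounded. So is $\mathcal P$, by Proposition~\ref{prop:grid}(ii) and the choice $k=1$. Suppose that $q_X=\infty$. Then $\mathcal J\colon W^{m,\infty}_N\to W^mX(\Omega)$ is uniformly bounded because $\|a\|_X\leq2$. So is $\mathcal P$, because $\|b\otimes k\|_{X'}\leq2$ for each $k$ admitted in Proposition~\ref{prop:grid}(ii).
\end{proof}

\section{Examples}\label{sec:examples}
We keep the assumptions $n\geq2$ and $m\geq1$. We first apply Theorem~\ref{thm:ri} to Orlicz spaces $L^\Phi$ and to Lorentz--Zygmund spaces $L^{p,q;\alpha}$. The latter are defined by the functional
\[
\big\|t^{\frac1p-\frac1q}(1-\log t)^\alpha f^*(t)\big\|_{L^q(0,1)},
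\]
and we admit only parameters for which it is equivalent to a rearrangement-invariant norm.

\begin{theorem}
The space $W^mL^\Phi(\T^n)$ is isomorphic to a Banach lattice if and only if both the Young function $\Phi$ and its conjugate satisfy the $\Delta_2$ condition near infinity. The space $W^mL^{p,q;\alpha}(\T^n)$ is isomorphic to a Banach lattice if and only if $p\in(1,\infty)$. In all other cases these spaces have no local unconditional structure.
\end{theorem}
\begin{proof}
The condition on $\Phi$ is equivalent to the nontriviality of the Boyd indices of $L^\Phi$ (\cite{Bo}). Both indices of $L^{p,q;\alpha}$ equal $p$, as one sees by a change of variables. Now apply Theorem~\ref{thm:ri}.
\end{proof}

\begin{remark}
In particular, the Sobolev spaces built on $L(\log L)^\alpha$ and on $\exp L^\alpha$ have no local unconditional structure for any $\alpha>0$. Outside the class of Orlicz spaces, reflexivity is not the criterion. The nonreflexive space $W^mL^{2,1}(\T^n)$ is isomorphic to a lattice. On the other hand, $L^{\infty,2;-1}$ is a reflexive Lorentz space (\cite{Lo}), and the Sobolev space built on it is reflexive and has no local unconditional structure.
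\end{remark}

Finally, we spell out the case $m=1$. Let $E_N$ be the space of functions on $\T^n_N$ with mean zero. The \emph{total variation} of $v\in E_N$ is $\sum_i\|\partial_{N,i}v\|_1$. Its \emph{transportation cost} is the supremum of $\int vf$ over all $f$ with $\max_i\|\partial_{N,i}f\|_\infty\leq1$.

\begin{theorem}
For every finite expansion $v=\sum_iv_i^*(v)v_i$ on $E_N$, there are a nonzero $v$ and a set of indices $I$ such that the total variation of $\sum_{i\in I}v_i^*(v)v_i$ is at least $c(\log N)^{2/3}$ times that of $v$. For a suitable expansion, this ratio never exceeds $C(\log N)^{2/3}$. The same statements hold for transportation cost with $\log N$ in place of $(\log N)^{2/3}$. The positive constants $c$ and $C$ depend only on $n$.
\end{theorem}
\begin{proof}
By the discrete Poincar\'e inequality, $\R\oplus E_N$ is uniformly isomorphic to $W^{1,1}_N$ if $E_N$ carries the total variation, and to the dual of $W^{1,\infty}_N$ if it carries the transportation cost. A one-dimensional summand changes $\chi$ by a bounded factor. Every signed sum is a difference of two subsums, and every subsum is an average of two signed sums. The assertions now follow from Theorems~\ref{thm:one} and~\ref{thm:infty}.
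\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} C.~Bennett and R.~Sharpley. \emph{Interpolation of operators}. Academic Press, Boston, 1988.
\bibitem{Bo} D.~W. Boyd. Indices for the Orlicz spaces. \emph{Pacific J. Math.}, 38:315--323, 1971.
\bibitem{CDDD} A.~Cohen, W.~Dahmen, I.~Daubechies, and R.~DeVore. Harmonic analysis of the space BV. \emph{Rev. Mat. Iberoam.}, 19:235--263, 2003.
\bibitem{CR} R.~R. Coifman and R.~Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.}, 79:249--254, 1980.
\bibitem{DJT} J.~Diestel, H.~Jarchow, and A.~Tonge. \emph{Absolutely summing operators}. Cambridge University Press, 1995.
\bibitem{GO} C.~Gartland and M.~Ostrovskii. Lower estimates for $L_1$-distortion of transportation cost spaces. arXiv:2602.14852, 2026.
\bibitem{GORY} C.~Gartland, M.~Ostrovskii, Y.~Rabani, and R.~Young. $L_1$-distortion of earth mover distances and transportation cost spaces on high dimensional grids. arXiv:2602.19434, 2026.
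\bibitem{GL} Y.~Gordon and D.~R. Lewis. Absolutely summing operators and local unconditional structures. \emph{Acta Math.}, 133:27--48, 1974.
\bibitem{He} G.~M. Henkin. Absence of a uniform homeomorphism between spaces of smooth functions of one and of $n$ variables ($n\geq2$). \emph{Mat. Sb.}, 74:595--607, 1967.
\bibitem{Ki} S.~V. Kislyakov. There is no local unconditional structure in the space of continuously differentiable functions on the torus. LOMI Preprint R-1-77, Leningrad, 1977.
\bibitem{KP} S.~Kwapie\'n and A.~Pe\l czy\'nski. Absolutely summing operators and translation invariant spaces of functions on compact abelian groups. \emph{Math. Nachr.}, 94:303--340, 1980.
\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach spaces II}. Springer, Berlin, 1979.
\bibitem{Lo} G.~G. Lorentz. On the theory of spaces $\Lambda$. \emph{Pacific J. Math.}, 1:411--429, 1951.
\bibitem{MOV} J.~Mateu, J.~Orobitg, and J.~Verdera. Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings. \emph{J. Math. Pures Appl.}, 91:402--431, 2009.
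\bibitem{Ma} V.~Maz'ya. \emph{Sobolev spaces with applications to elliptic partial differential equations}. Springer, Heidelberg, 2011.
\bibitem{NS} A.~Naor and G.~Schechtman. Planar earthmover is not in $L_1$. \emph{SIAM J. Comput.}, 37:804--826, 2007.
\bibitem{PW1} A.~Pe\l czy\'nski and M.~Wojciechowski. Sobolev spaces in several variables in $L^1$-type norms are not isomorphic to Banach lattices. \emph{Ark. Mat.}, 40:363--382, 2002.
\bibitem{PW2} A.~Pe\l czy\'nski and M.~Wojciechowski. Spaces of functions with bounded variation and Sobolev spaces without local unconditional structure. \emph{J. Reine Angew. Math.}, 558:109--157, 2003.
\bibitem{PV} S.~Petermichl and A.~Volberg. Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular. \emph{Duke Math. J.}, 112:281--305, 2002.
\bibitem{Ph} J.~Pham. Complemented Hilbert subspaces and dimension in endpoint Sobolev spaces. arXiv:2612.15855, 2026.
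\bibitem{St} E.~M. Stein. \emph{Harmonic analysis}. Princeton University Press, 1993.
\bibitem{Sto} D.~M. Stolyarov. Hardy--Littlewood--Sobolev inequality for $p=1$. \emph{Sb. Math.}, 213:844--889, 2022.
\bibitem{Ts} A.~Tselishchev. Absence of local unconditional structure in spaces of smooth functions on the torus of arbitrary dimension. arXiv:2104.03104, 2021.
\end{thebibliography}

\end{document}
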